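\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\je}{\mathsf{j}}
\newcommand{\Td}{T^{\rm dr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\sect}[1]{\medskip\emph{#1}.---}
\newcommand{\sm}[1]{\bigskip\noindent\textbf{#1}\par\medskip}

\begin{document}

\title{Hydrodynamics to all orders from long-range correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diffusive correction to the Euler equation of an integrable fluid has been predicted to come entirely from long-range correlations, evaluated by symmetric point splitting. We derive the hydrodynamic equations at every order in the inverse length scale, with a proof, for the classical wave-packet gas with an arbitrary positive scattering shift and Poissonian scattering data. The current is the point-split average of a local gradient series that contains only even orders. At any given accuracy this yields a closed, reversible system for finitely many correlation functions. The first order is the predicted diffusive-scale equation. The second order contains three- and four-point correlations and a local dispersive current, which we obtain in closed form. No change of hydrodynamic gauge removes this current. The point-split Euler current is therefore exact at the diffusive order, but not beyond it.
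\end{abstract}

\maketitle

\sect{Introduction and main results}
On a large length scale $\ell$, an integrable fluid obeys the Euler equation of generalised hydrodynamics, $\p_tq_a+\p_x\je_a(q)=0$, where $q_a$ is the mean density of particles of rapidity $a$ \cite{GHD}. We measure $x$ and $t$ in units of $\ell$ and write $\ep=1/\ell$. H\"ubner, Biagetti, De Nardis and Doyon \cite{HBDD} predicted that the first correction is not of Navier--Stokes type, but reads
\begin{equation}\label{first}
\p_tq_a+\p_x\Big(\je_a(q)+\frac{\ep}{2}\sum_{b,c}\je_a^{,bc}(q)\,E^{\rm sym}_{bc}\Big)=0 .
\end{equation}
Indices after a comma denote derivatives with respect to the densities. The function $\ep E(x,y)$ is the long-range part of the two-point correlation, and $E^{\rm sym}$ is the mean of its two limits at $x=y$. It evolves by the linearised Euler equation, with a prescribed jump on the diagonal. The prediction assumes that ballistic macroscopic fluctuation theory (BMFT) \cite{BMFT} remains valid one order beyond the Euler scale, once products of densities are point split.

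Microscopic derivations have since been given for hard rods \cite{rods,noavg,Kundu}. There the scattering shift is constant, and the derivations stop at order $\ep$. What happens beyond this order is unsettled. Doyon \cite{noise} argued that hydrodynamic noise vanishes to all orders in a suitable gauge, so that BMFT is the all-order theory. H\"ubner \cite{noavg} found that coarse-graining a single sample probably gives no access to higher orders. The earlier third-order gradient expansion \cite{third} does not include long-range correlations.

In this letter we answer the question for ensemble averages in a family of integrable gases with a rapidity-dependent shift. Theorem~1 gives the hydrodynamic equations at every order, with error bounds. It contains a proof of \eqref{first} with error $O(\ep^2)$. Theorem~2 makes the next order explicit and shows that the Euler current no longer suffices there. The proofs are in the End Matter and the Supplementary Material (SM). They use no local-equilibrium or fluctuation hypothesis.

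\sect{The gas and its states}
Rapidities lie in a compact metric space $\Theta$ with a finite measure, for example an interval or a finite set. We write $\sum_a$ for the integral over $\Theta$. The velocity $v_a$ and the scattering shift $T_{ab}=T_{ba}>0$ are arbitrary continuous functions. Particle $i$ has a rapidity $a_i$ and a scattering coordinate $y_i(t)=y_i(0)+v_{a_i}t$. Its position $x_i(t)$ solves
\begin{equation}\label{model}
y_i=x_i+\ep\sum_jT_{a_ia_j}H_{ij},\qquad H_{ij}\in[0,1],\quad H_{ij}+H_{ji}=1,\quad H_{ij}=1\ \text{ if }x_i>x_j .
\end{equation}
The positions are unique, since they minimise the strictly convex function $\sum_i(x_i-y_i)^2+\ep\sum_{i,j}T_{a_ia_j}\max(x_i,x_j)$. Up to constant shifts of the $y_i$, this is the wave-packet gas of Doyon and H\"ubner \cite{WP}; see also \cite{TT,sim}. Colliding particles stick together for a finite time. A \emph{cluster} of particles at one position moves with the mean of their velocities $v_{a_i}$.

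The empirical density and current are
\[
\rho_a(x,t)=\ep\sum_i\delta_{aa_i}\delta(x-x_i),\qquad j_a(x,t)=\ep\sum_i\dot x_i\,\delta_{aa_i}\delta(x-x_i).
\]
They satisfy $\p_t\rho_a+\p_xj_a=0$ exactly. We put $q=\av\rho$ and $\delta\rho=\rho-q$. The Euler-scale quantities are
\begin{equation}\label{euler}
\sigma=1+T\rho,\qquad n=\rho/\sigma,\qquad U=(1-nT)^{-1},\qquad \Td=TU,\qquad \je=U(nv).
\end{equation}

We take the pairs $(y_i(0),a_i)$ to form a Poisson process of intensity $\ell\,g_a(y)$. The function $g\ge0$ has compact support in $y$, all its $y$-derivatives are jointly continuous, and
\begin{equation}\label{kappa}
\kappa:=\max_a\sum_bT_{ab}\sup_y g_b(y)<1 .
\end{equation}
This class of states is preserved by the dynamics, and its hard-rod analogue is studied in \cite{Kundu}. It realises every smooth, compactly supported density profile whose occupation $n$ obeys the bound \eqref{kappa}. No low-density assumption is involved: for the Lieb--Liniger kernel on an interval, every $g\le1$ is allowed.

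\sect{Hydrodynamic equations to all orders}
For a product of densities or their derivatives at a point $x$, let $:\!\cdots\!:$ denote symmetric point splitting. The factors are placed at distinct points, the points are sent to $x$, and the result is averaged over all orderings. If $F$ is a function of $\rho,\p_x\rho,\dots,\p_x^s\rho$, we write
\begin{equation}\label{taylor}
[F]_r=\frac1{r!}\,F^{(r)}(q,\p_xq,\dots)\,\cdot:\!(\delta\rho,\p_x\delta\rho,\dots)^{\otimes r}\!:
\end{equation}
for the $r$th term of its point-split Taylor series around the mean. We say that $F$ has \emph{degree} $k$ if it is analytic in $\rho$ and polynomial in the gradients, with $k$ derivatives in each term.

\medskip\noindent\textbf{Theorem 1.} \emph{There are functions $J_a^{(k)}$ ($k=0,2,4,\dots$) and $K^{(k)}_{ab}$ ($k=1,3,5,\dots$) of degree $k$, depending only on $T$ and $v$, with $J^{(0)}=\je$ and the following property. Let $\Xi$ be a product of $p\ge0$ factors $\delta\rho$, or derivatives of $\delta\rho$, at distinct points other than $x$ and at the same time $t$. Then $\av\Xi=O(\ep^{\up{p/2}})$, and for every integer $w\ge1$}
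\begin{equation}\label{main}
\boxed{\ \av{j_a(x)\,\Xi}=\sum_{\substack{k\ {\rm even}\\ 2k+r<w}}\ep^k\,\av{[J_a^{(k)}]_r(x)\,\Xi}+O\big(\ep^{\up{(w+p)/2}}\big),\ }
\end{equation}
\begin{equation}\label{jump}
\big\langle\big(\rho_a(x^-)\rho_b(x^+)-\rho_b(x^-)\rho_a(x^+)\big)\,\Xi\big\rangle=\sum_{\substack{k\ {\rm odd}\\ 2k+r<w}}\ep^k\,\av{[K^{(k)}_{ab}]_r(x)\,\Xi}+O\big(\ep^{\up{(w+p)/2}}\big).
\end{equation}
\emph{Each free rapidity index is summed against a bounded function. The errors are uniform when the points and $t$ stay in a bounded set, and the expansions may be differentiated in the positions.}

\medskip\noindent Remark 1: No odd power of $\ep$ appears explicitly in \eqref{main}. The Navier--Stokes term is absent, and so are all its higher-order analogues. Odd orders of the mean current come only from correlations.

\noindent Remark 2: The theorem also holds, with the same $J$ and $K$, when $g$ depends smoothly on a bounded random parameter $\omega\in\mathbb R^d$ whose $r$th moments are $O(\ep^{\up{r/2}})$, provided the assumptions on $g$ hold uniformly. Such mixtures carry additional long-range correlations, which can be chosen independently of the leading density profile.

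\sect{The diffusive and dispersive orders}
Take $p=0$ and $w=3$ in \eqref{main}. This gives Eq.~\eqref{first}, with error $O(\ep^2)$. The choice $p=1$, $w=2$ gives the linearised Euler equation for $E$ off the diagonal. Equation~\eqref{jump} gives the jump of $E$, which agrees with that of \cite{HBDD} (End Matter).

For the next order take $p=0$ and $w=5$. Write $\mu_{bc\cdots}=\av{:\!\delta\rho_b\,\delta\rho_c\cdots\!:}$. With repeated indices summed,
\begin{equation}\label{second}
\p_tq_a+\p_x\Big(\je_a+\tfrac12\je_a^{,bc}\mu_{bc}+\tfrac16\je_a^{,bcd}\mu_{bcd}+\tfrac1{24}\je_a^{,bcde}\mu_{bcde}+\ep^2J_a^{(2)}\Big)=O(\ep^3),
\end{equation}
where $\je$, its derivatives and $J^{(2)}$ are evaluated on $q$. To state $J^{(2)}$, define
\begin{equation}\label{Phi}
\gamma_a=\frac{\p_xn_a}{\rho_a},\qquad \Phi_a=\sum_bn_an_b\,(\Td_{ab})^3(\gamma_a-\gamma_b),\qquad \Phi_a[h]=\sum_ch_c\frac{\p\Phi_a}{\p n_c}\Big|_\gamma .
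\end{equation}
Let $\{\cdot,\cdot\}$ be the antisymmetric bracket that obeys the Leibniz rule and satisfies
\begin{equation}\label{bracket}
\{n_a,n_b\}=n_an_b\Td_{ab}(\gamma_b-\gamma_a),\qquad \{n_a,\gamma_b\}=n_a\Td_{ab}\,\sigma_b^{-1}\p_x\gamma_b .
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{(i) We have $K^{(1)}_{ab}=\{\rho_a,\rho_b\}$ and}
\begin{equation}\label{J2}
J^{(2)}_a=-\frac1{12}\sum_b\frac{U_{ab}}{\sigma_b}\Big(\p_x\Phi_b[\je]+\p_t\Phi_b[\rho]+\Lambda_b\Big),\qquad
\Lambda_a=\sum_{b,c,d}T_{ab}\Big(\je_a^{,cd}\{\rho_c,\{\rho_d,\rho_b\}\}-\je_b^{,cd}\{\rho_c,\{\rho_d,\rho_a\}\}\Big),
\end{equation}
\emph{where $\p_t$ is eliminated by the Euler equation.}

\emph{(ii) Up to terms cubic in the densities, the whole series is}
\begin{equation}\label{tanh}
\sum_k\ep^kJ_a^{(k)}=v_a\rho_a+\sum_b(v_b-v_a)\,T_{ab}\,\frac{\tanh\Delta}{\Delta}\,\rho_a\rho_b,\qquad \Delta=\frac{\ep T_{ab}}2\big(\p^{(a)}-\p^{(b)}\big),
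\end{equation}
\emph{where $\p^{(a)}$ and $\p^{(b)}$ differentiate the first and the second factor.}

\emph{(iii) Let $\Theta$ be finite, with at least two rapidities and distinct velocities. Then no local change of gauge, analytic at zero density, reduces this series to the Euler current through order $\ep^2$.}

\medskip
Part (ii) shows why point splitting works at order $\ep$ and why it must be corrected afterwards. While two particles stick together, the difference of their scattering coordinates crosses an interval of length $\ep T_{ab}$. The true current integrates their joint density over this interval. The two point-split correlations sample it at the two endpoints. Symmetric point splitting is thus the trapezoidal rule, whose relative error starts at $\ep^2$. For larger clusters the interval becomes a centrally symmetric polytope, and this symmetry removes all odd orders.

\sect{Closure and reversibility}
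Fix an accuracy $\ep^M$. By Theorem~1, centred correlation functions with more than $2M$ points are negligible. Away from coinciding points, the $p$-point function obeys the exact conservation law in each of its arguments. Its currents are given by \eqref{main}, with $p-1$ other factors and $w=2M+2-p$. They involve functions of at most $2M$ points. Equation~\eqref{jump} connects the different orderings of the points. The mean and the correlation functions of up to $2M$ points therefore obey a closed system, up to $O(\ep^{M+1})$. For $M=1$ it is the pair of equations of \cite{HBDD}.

The system is invariant under $(x,t)\to(-x,-t)$ for every $M$. Indeed, symmetric point splitting and the $J^{(k)}$ are even under reflection, while both sides of \eqref{jump} are odd. The reversibility found in \cite{HBDD} thus persists at every order.

\sect{Discussion}
Our result supports the absence of bare diffusion argued in \cite{noise}, and extends it to all odd gradient orders. It also restricts the all-order proposal made there. If that proposal is read as the Euler current with the point splitting of \cite{HBDD}, it fails at order $\ep^2$, and a change of gauge does not repair it. Other regularisations are not excluded.

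The proof covers positive shifts, bounded macroscopic times and the states described above. It does not cover hard rods, quantum models, or the local generalised Gibbs initial states of \cite{HBDD}, which have an initial layer. We also do not study the well-posedness of the truncated systems. Since the $J^{(k)}$ do not depend on the state, we expect \eqref{main} to hold after the initial layer as well. This remains open.

\bigskip
\begin{center}{\large End Matter}\end{center}

\sect{The jump at diffusive order}
We check that $K^{(1)}$ is the jump predicted in \cite{HBDD}. Use the normal modes $\nu_a=\log n_a$, with velocities $u_a=\je_a/\rho_a$. From \eqref{euler},
\[
\frac{\p\rho_c}{\p\nu_a}=U_{ca}\rho_a,\qquad \frac{\p\je_c}{\p\nu_a}=U_{ca}\je_a,\qquad \frac{\p U_{ca}}{\p\nu_b}=U_{cb}n_b\Td_{ab}.
\]
Hence the Hessian $\je_c''$, evaluated on the modes $a$ and $b$, is $\Td_{ab}(u_a-u_b)(U_{cb}n_b\rho_a-U_{ca}n_a\rho_b)$.

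The static covariance is $C=U\rho\,U^{\rm T}$. So $\nu_a$ has variance $1/\rho_a$, and $(U^{\rm T}C^{-1}\p_xq)_b=\sigma_b\gamma_b$. The source term of \cite{HBDD} is therefore
\[
\av{\nu_a,\nu_b,j^-}\,C^{-1}\p_xq=(u_a-u_b)\,\Td_{ab}(\gamma_b-\gamma_a).
\]
In \cite{HBDD}, the correlation at $x<y$ minus that at $x>y$ equals this source divided by $u_a-u_b$. By \eqref{bracket}, this is $\{\nu_a,\nu_b\}$.

\sect{Gauge invariance of the dispersive terms}
We deduce Theorem~2(iii) from (ii). A change of gauge is $\rho'=\rho+\p_x\Omega$, $j'=j-\p_t\Omega$. Here $\Omega$ is a point-split series whose term of order $\ep^k$, $k\ge1$, has degree $k-1$ and is analytic at $\rho=0$. We expand in powers of the densities.

At linear order, $\rho'=\Gamma(\ep\p_x)\rho$ for a matrix series with $\Gamma(0)=1$. The new current is $\Gamma v\Gamma^{-1}\rho'$. It equals the linear Euler current only if $\Gamma$ is diagonal, to the order considered, because the velocities are distinct.

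At quadratic order, the point-splitting rule is the same in both gauges (SM, Sec.~5). Consider the terms of $j_a'-v_a\rho_a'$ that are bilinear in $\rho_a'$ and $\rho_b'$, with $b\ne a$. The linear part of the gauge change multiplies their kernel by
\[
\frac{\Gamma_a(\ep\p^{(a)}+\ep\p^{(b)})}{\Gamma_a(\ep\p^{(a)})\,\Gamma_b(\ep\p^{(b)})}.
\]
The quadratic part adds $-(\p_t+v_a\p_x)\Omega_a$, which on these terms is a multiple of $(v_a-v_b)\p^{(b)}$. Neither changes the kernel at $\p^{(b)}=0$. By \eqref{tanh}, the term
\[
-\frac{\ep^2}{12}(v_b-v_a)\,T_{ab}^3\,\rho_b\,\p_x^2\rho_a
\]
therefore survives. The Euler current has no such term, which proves (iii).

\bigskip
\begin{center}{\large Supplementary Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Densities belong to $L^1(\Theta)$, and the variable $Y$ below belongs to $C(\Theta)$. Derivatives with respect to them are Fr\'echet derivatives. Bounded multilinear forms on $L^1$ have bounded kernels, so every contraction of rapidity indices pairs a bounded kernel with a finite measure. For finite $\Theta$, all of this is ordinary calculus.

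\sm{1. Clusters and transfer operators}

Fix $t$. For a list of rapidities $C=(a_1,\dots,a_m)$, put $(TC)_a=\sum_iT_{aa_i}$. For sublists $A$ and $B$, put $T(A,B)=\sum_{i\in A,\,j\in B}T_{a_ia_j}$. Define
\[
Z(C)=\Big\{z:\ z_i=\sum_jT_{a_ia_j}\big(H_{ij}-\tfrac12\big),\ \ H_{ij}\in[0,1],\ \ H_{ij}+H_{ji}=1\Big\}.
\]
This is a centrally symmetric polytope (a zonotope) in the hyperplane $\sum_iz_i=0$. We use the measure $\dd z=\dd z_1\cdots\dd z_{m-1}$, which is a unit mass for $m=1$. Two standard facts are needed \cite{zono}.

First, the volume of $Z(C)$ is the sum, over trees on $\{1,\dots,m\}$, of the product of $T_{a_ia_j}$ over the edges. Second, the facets correspond to ordered partitions $C=A\sqcup B$ into nonempty parts. The facet $(A,B)$ is $Z(A)\times Z(B)$, with the coordinates in $A$ shifted by $-\frac12(TB)_{a_i}$ and those in $B$ by $+\frac12(TA)_{a_i}$. On it, $\sum_{i\in B}z_i$ takes its maximal value $\frac12T(A,B)$.

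We abbreviate $\int_C=\sum_{m\ge1}\frac1{m!}\sum_{a_1,\dots,a_m}\int_{Z(C)}\dd z$.

Following the change of coordinates of \cite{quad}, let
\[
Y_a(x)=x-v_at+\ep\sum_{j:\,x_j<x}T_{aa_j}.
\]
By \eqref{model}, a cluster $C$ at $x$ has
\[
y_i(0)=Y_{a_i}(x)+\ep s_i,\qquad s_i=\tfrac12(TC)_{a_i}+z_i,\qquad z\in Z(C),
\]
and it makes $Y$ jump by $\ep TC$. Since \eqref{model} has a unique solution, almost every configuration is parametrised exactly once by its ordered clusters, their positions and their $z$. The Jacobian is $m\,\ep^{m-1}$ for each cluster. (A Jacobian of this kind also underlies the thermodynamics of \cite{TT}.) Up to normalisation, the Poisson measure is therefore a product over clusters of
\[
\ell\,\dd x\ \frac m{m!}\prod_ig_{a_i}(Y_{a_i}+\ep s_i)\,\dd z .
\]
Each factor depends on the clusters to its left only through $Y$.

The total weight of all configurations to the right of $x$, given $Y(x)=Y$, is
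\[
\Psi(Y)=\exp\Big(\ell\sum_a\int_{Y_a}^\infty g_a\Big)\,\psi(Y).
\]
To define $\psi$, take the Poisson process of pairs $(s,a)$, $s>0$, with intensity $g_a(Y_a+\ep s)$. Call a nonempty set $A$ of its points \emph{bad} if $\sum_{i\in A}s_i\le\frac12T(A,A)$. Then $\psi(Y)$ is the probability that there is no bad set. Indeed, if all positions exceed $x$, summing \eqref{model} over $A$ shows that $A$ is not bad. Otherwise, the particles with $x_i\le x$ form a bad set.

It follows that $Y(x)$ is a Markov process in $x$, with generator
\begin{align}
\mathcal L\varphi(Y)&=\p_{\mathbf 1}\varphi(Y)+\ell\int_Cm\,\pi_Y(C,z)\,\frac{\psi(Y+\ep TC)}{\psi(Y)}\,\big[\varphi(Y+\ep TC)-\varphi(Y)\big],\label{gen}\\
\pi_Y(C,z)&=\prod_ig_{a_i}(Y_{a_i}+\ep s_i)\ \exp\Big(-\sum_a\int_0^{(TC)_a}g_a(Y_a+\ep s)\,\dd s\Big).\nonumber
\end{align}
Here $\p_{\mathbf 1}$ is the derivative along the constant function $1$.

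We encode local observables by \emph{symbols}, which are power series in an auxiliary field $\zeta_a(u)$. A monomial $\prod_i\zeta_{a_i}(u_i)$, with rapidity list $C$, acts on functions of $Y$ by
\begin{equation}\label{op}
\Op\Big(\prod_i\zeta_{a_i}(u_i)\Big)\varphi(Y)=\prod_ig_{a_i}\Big(Y_{a_i}+\frac\ep2(TC)_{a_i}+u_i\Big)\,\frac{(\Psi\varphi)(Y+\ep TC)}{\Psi(Y)} .
\end{equation}
Let $N_a$ count the factors of rapidity $a$, and let $P_a$ differentiate them with respect to $u$. Write $N(f)=\sum_af_aN_a$ and $P(f)=\sum_af_aP_a$.

Composing two operators \eqref{op}, with lists $A$ and $B$, shifts the arguments of the first monomial by $-\frac\ep2TB$ and those of the second by $+\frac\ep2TA$. Hence $\Op(F)\Op(\tilde F)=\Op(F\star\tilde F)$, with the Moyal-type product \cite{Moyal}
\begin{equation}\label{star}
F\star\tilde F=F\exp\Big[\frac\ep2\sum_{a,b}T_{ab}\big(\overleftarrow N_a\overrightarrow P_b-\overleftarrow P_a\overrightarrow N_b\big)\Big]\tilde F .
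\end{equation}
The operators $N_a$ and $P_a$ commute with each other and are derivations of $\star$. We define the bracket by $[F,\tilde F]_\star=\ep\{F,\tilde F\}+O(\ep^3)$, and we put $F\circ\tilde F=\frac12(F\star\tilde F+\tilde F\star F)$.

All the symbols we need derive from one potential:
\begin{equation}\label{G}
G=\int_C\prod_i\zeta_{a_i}(\ep z_i),\qquad L=N(1)G,\qquad V=N(v)G,\qquad \hat\rho_a=N_aL,\qquad \hat\jmath_a=N_aV .
\end{equation}
In this notation, $\mathcal L\varphi=\Psi^{-1}\p_{\mathbf 1}(\Psi\varphi)+\ell\Op(L)\varphi$. By the Markov property, for $x_1<\dots<x_p$,
\begin{equation}\label{corr}
\av{\rho_{a_1}(x_1)\cdots\rho_{a_p}(x_p)}=\mathbb E\Big[\Op(\hat\rho_{a_1})\,e^{(x_2-x_1)\mathcal L}\Op(\hat\rho_{a_2})\cdots e^{(x_p-x_{p-1})\mathcal L}\Op(\hat\rho_{a_p})1\Big](Y(x_1)).
\end{equation}
A current is inserted as $\Op(\hat\jmath_a)$, because a cluster has velocity $\sum_iv_{a_i}/m$. Differentiating an insertion with respect to its position gives a commutator with $\mathcal L$. On symbols, this is the derivation
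\[
DF=P(1)F+\ell\,[L,F]_\star .
\]
By \eqref{corr}, an ordered limit of coinciding points is a $\star$ product. \emph{Symmetric point splitting is therefore the fully symmetrised $\star$ product.}

\sm{2. Uniform estimates}

\noindent\textbf{Lemma 1.} \emph{The following hold uniformly in $Y$ and $0<\ep\le1$.}

\emph{(i) The function $\psi$ is bounded below by a positive constant, and each of its derivatives is bounded.}

\emph{(ii) The contribution of clusters of size $m$ to $\int_C\pi_Y$ is $O(e^{-cm})$ for some $c>0$. This remains true if a fixed number of the factors $g_{a_i}$ are replaced by absolute values of derivatives of $g$.}

\medskip\noindent\emph{Proof.} (i) If $A$ is a minimal bad set, removing one point shows that $s_i\le(TA)_{a_i}$ for all $i\in A$. Its height $R=\max_{i\in A}s_i$ therefore satisfies
\begin{equation}\label{height}
R\le\max_a\sum_{j:\,s_j\le R}T_{aa_j}.
\end{equation}
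By \eqref{kappa} and the continuity of $T$, the right side is at most the maximum of finitely many compound Poisson sums. Each has bounded jumps and mean at most $\kappa'R$, with $\kappa'<1$. Adding $r$ arbitrary points changes these sums by at most $r\max T$. Chernoff's bound and a union bound over integer $R$ then give
\begin{equation}\label{tail}
\mathbb P\big(\text{some minimal bad set has height}\ge R\big)\le c_re^{-cR},
\end{equation}
even after $r$ points are added.

For a large fixed $R$, there are no points below $R$ with probability bounded away from zero. Independently, by \eqref{tail}, the points above $R$ contain no bad set with probability at least $1/2$. This bounds $\psi$ below.

The $r$th derivative of a Poisson expectation with respect to its intensity has a known kernel \cite{Last}. It is the expectation of the $r$-fold difference obtained by adding points $(s_1,a_1),\dots,(s_r,a_r)$. For the event that no bad set exists, this difference vanishes unless each added point lies in a minimal bad set. By \eqref{tail}, the kernel is $O(e^{-c\max_i s_i})$, so it is integrable. The $Y$-derivatives of $g_a(Y_a+\ep s)$ are bounded, and the chain rule gives (i).

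(ii) Decompose $\Psi(Y)$ according to the position of the first cluster, and differentiate in that position. For almost every shift of $Y$ by a constant, this gives
\begin{equation}\label{hazard}
\int_Cm\,\pi_Y\,\psi(Y+\ep TC)=\psi(Y)\sum_ag_a(Y_a)-\ep\,\p_{\mathbf 1}\psi(Y).
\end{equation}
By Fatou's lemma, ``$\le$'' holds for every $Y$. With (i), $\int_C\pi_Y$ is uniformly bounded.

Choose a smooth, compactly supported $\chi(y)\in[0,1]$ that equals $1$ on the support of $g$. Apply the last bound to $\tilde g=\lambda(g+\delta\chi)$, with $\lambda>1$ and $\delta>0$ chosen so that \eqref{kappa} still holds. Call its cluster weight $\tilde\pi_Y$. If every factor $g$ in the product in $\pi_Y$ is replaced by $g+\delta\chi$, the result is at most
\[
\tilde\pi_Y\,\Big(\lambda^{-1}e^{(\lambda-1)\kappa+\lambda\delta|\Theta|\max T}\Big)^m .
\]
Since $\kappa<1$, the bracket is less than $1$ when $\lambda$ is close to $1$ and $\delta$ is then taken small. Every derivative of $g$ is bounded by a multiple of $\chi$, so (ii) follows. By continuity, \eqref{hazard} now holds for every $Y$. \hfill$\square$

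\medskip
Lemma~1 allows us to differentiate the cluster integrals in $Y$. It also allows us to Taylor expand them in $\ep$, keeping the function $\psi$ fixed. The remainders are uniform, because (ii) holds at every intermediate value of $\ep$. Put
\[
\zeta^Y_a(u)=g_a(Y_a+u)\exp\Big(-\sum_bT_{ab}\,g_b(Y_b)\Big).
\]
Let $F$ be any symbol built from $G$ by $N$, $P$, $D$ and $\star$. To any order, and in every $C^r$ norm,
\begin{equation}\label{expand}
\Op(F)\varphi(Y)\simeq F[\zeta^Y]\,\varphi(Y)+\sum_{k\ge1}\ep^k\sum_{\mathcal D,\,r}c_{k,\mathcal D,r}(Y)\cdot(\mathcal DF)[\zeta^Y]\cdot\dd^r\varphi(Y).
\end{equation}
Here $F[\zeta^Y]$ is itself expanded in $\ep$. The coefficients $c$ have uniformly bounded derivatives. Each $\mathcal D$ is a product of $r'$ operators $N$ and $P$, and
\begin{equation}\label{count}
r+r'\le2k .
\end{equation}

To check \eqref{count}, note that there are three sources of corrections in \eqref{op}. The shift by $\frac\ep2TC$ gives one $N$ and one $P$ for each power of $\ep$. The exponential in $\pi_Y$ gives $k+1$ operators $N$ with $\ep^k$. The shift of $\psi\varphi$ gives one $N$, and at most one derivative of $\varphi$, for each power of $\ep$. The factor $\ell$ in $D$ is harmless, since the leading term of a commutator vanishes.

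\sm{3. Construction of the gradient series}

Expanding $\zeta_a(u)$ at $u=0$ turns a symbol into a formal series in $\ep$. Its coefficients are functions of finitely many derivatives $\zeta^{(s)}=\p_u^s\zeta(0)$. A subscript $0$ denotes the term of order $\ep^0$.

\emph{Leading order.} By the volume formula, $N_aG_0$ is the generating series of rooted trees. It is the smallest solution of
\begin{equation}\label{tree}
n=\zeta\,e^{Tn}.
\end{equation}
Suppose that $n\ge0$, $\max_a(Tn)_a<1$ and $\zeta=ne^{-Tn}$. The smallest solution $n'$ satisfies $0\le n-n'\le n\,T(n-n')$. Summing over rapidities gives $n'=n$. In particular, $\zeta^Y$ corresponds to $n_a=g_a(Y_a)$.

By the implicit function theorem, the same holds for $\zeta+\eta$ when $\eta\ge0$ is small in $L^1$. So the tree series converges absolutely in a neighbourhood of $\zeta$. The higher coefficients only add polynomial factors in $m$, and they are analytic there too.

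Equation~\eqref{tree} gives $N_bn_a=U_{ab}n_b$. Hence $\hat\rho_0=Un=\rho$ and $\hat\jmath_0=U(nv)=\je$, as in \eqref{euler}.

Next, put $n^{[s]}=\zeta^{(s)}e^{Tn}$. We have $N_bL_0=\rho_b$ and $P_bL_0=\sigma_bn^{[1]}_b$. Therefore
\[
D_0\zeta^{(s)}=\sigma\,\zeta^{(s+1)}-\zeta^{(s)}\,T(\sigma n^{[1]}).
\]
With \eqref{tree}, this gives $D_0n=\sigma n^{[1]}$, and then $D_0n^{[s]}=\sigma n^{[s+1]}$. Writing $\p_x$ for $D_0$,
\begin{equation}\label{jets}
\zeta^{(s)}=e^{-Tn}\,(\sigma^{-1}\p_x)^sn .
\end{equation}
Thus the leading parts $\mathbf r_0$ of the symbols $\mathbf r=(\hat\rho,D\hat\rho,D^2\hat\rho,\dots)$ are analytic coordinates. The change of coordinates preserves the number of derivatives.

\emph{Symmetric ordering.} For an analytic function $F$ of finitely many of these coordinates, define
\begin{equation}\label{W}
W(F)[\zeta]=\sum_{r\ge0}\frac1{r!}\,F^{(r)}(\mathbf c)\cdot(\mathbf r-\mathbf c)^{\star r}[\zeta],\qquad \mathbf c=\mathbf r_0[\zeta].
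\end{equation}
The vector $\mathbf c$ is held constant inside the $\star$ products. The map $W$ has four properties.

(a) In the $r$th term, each factor is either differentiated or vanishes at $\ep=0$. Each power of $\ep$ in \eqref{star} supplies two derivatives, so the term is $O(\ep^{\up{r/2}})$. Hence $W(F)=F(\mathbf r_0)+O(\ep)$. The coefficient of $\ep^k$ is a differential operator of order at most $2k$ applied to $F$, and it raises the degree by $k$.

(b) If $F$ is a polynomial, Taylor's formula shows that every constant $\mathbf c$ gives the same result, namely the symmetrised $\star$ polynomial. So $\Op W(F)$ is the insertion of $:\!F\!:$ in \eqref{corr}.

(c) $W(F)$ is even in $\ep$. Indeed, $G$ is even by the central symmetry of $Z(C)$. Also, $\ep\to-\ep$ reverses the order of $\star$ products, which leaves $D$ and symmetrised products unchanged.

(d) $DW(F)=W(\p_xF)$. For polynomials this is the Leibniz rule. By (a), each order involves only finitely many derivatives of $F$, so the identity extends to analytic $F$.

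By (a) and \eqref{jets}, the equations
\begin{equation}\label{defJ}
\hat\jmath_a=\sum_k\ep^k\,W(J_a^{(k)}),\qquad [\hat\rho_a,\hat\rho_b]_\star=\sum_k\ep^k\,W(K^{(k)}_{ab})
\end{equation}
have unique solutions. At order $\ep^k$, the new unknown equals a known function of degree $k$. The first left-hand side is even in $\ep$ and the second is odd. By (c), only even $k$ occur for $J$ and only odd $k$ for $K$. The construction does not involve $g$, and it gives $J^{(0)}=\je$ and $K^{(1)}_{ab}=\{\rho_a,\rho_b\}$.

\sm{4. Proof of Theorem 1}

We now turn the formal identities \eqref{defJ} into estimates. The method is a version of the system-size expansion for jump processes \cite{Kurtz}.

A family of functions $\varphi_\ep(Y)$ has \emph{weight} $\ge w$ at a point $\bar Y$ if two conditions hold. It and all its derivatives are bounded uniformly in $Y$ and $\ep$, and
\[
\dd^r\varphi_\ep(\bar Y)=O\big(\ep^{\up{(w-r)/2}}\big)\qquad(0\le r<w).
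\]
We define the weight of a symbol, or of a function of the coordinates $\mathbf r_0$, in the same way, locally and after truncation at a high order in $\ep$.

Weights add under products. A derivative lowers the weight by at most one, and a factor $\ep$ raises it by two. This has two consequences. By (a), $W$ does not lower weights. By \eqref{expand} and \eqref{count}, $\Op(F)$ raises the weight at $\bar Y$ by the weight of $F$ at $\zeta^{\bar Y}$.

Expanding \eqref{gen} gives
\[
\mathcal L\simeq b\cdot\dd+\sum_{k\ge1}\ep^k\mathcal L_k,\qquad b(Y)=1+T\hat\rho_0[\zeta^Y].
\]
Here $\mathcal L_k$ has order at most $k+1$, and its coefficients have uniformly bounded derivatives. Fix $x_0$ to the left of all the points considered, and so far left that $x_0-v_at$ lies at least one unit below the support of $g$ for all $a$. Let $\bar Y(x)$ solve $\bar Y'=b(\bar Y)$ with $\bar Y(x_0)=x_0-vt$.

\medskip\noindent\textbf{Lemma 2.} \emph{If $\varphi$ has weight $\ge w$ at $\bar Y(x)$, then $\varphi_s=e^{s\mathcal L}\varphi$ has weight $\ge w$ at $\bar Y(x-s)$, uniformly for bounded $s\ge0$.}

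\medskip\noindent\emph{Proof.} Differentiate $\p_s\varphi_s=\mathcal L\varphi_s$ in $Y$, $r$ times. This gives $\mathcal L\,\dd^r\varphi_s$, plus terms in which a derivative falls on the jump rates. Those terms contain
\[
\ell\,\big[\dd^{r'}\varphi_s(Y+\ep TC)-\dd^{r'}\varphi_s(Y)\big]=O\big(m\,\|\dd^{r'+1}\varphi_s\|_\infty\big),\qquad r'<r .
\]
The semigroup contracts the supremum norm. Lemma~1 and Gronwall's inequality therefore bound all derivatives of $\varphi_s$ uniformly.

Now let $\alpha_r(s)=\|\dd^r\varphi_s(\bar Y(x-s))\|$. The motion of the evaluation point cancels the term $b\cdot\dd^{r+1}\varphi_s$, so
\[
|\p_s\alpha_r|\le\text{const}\,\Big(\sum_{r'\le r}\alpha_{r'}+\sum_{k=1}^w\ep^k\sum_{r'\le r+k+1}\alpha_{r'}+\ep^w\Big).
\]
For $k\ge1$ we have $k+\up{(w-r-k-1)/2}\ge\up{(w-r)/2}$. The $\alpha_{r'}$ with $r'\ge w$ are bounded. Gronwall's inequality therefore applies to $\max_{r<w}\ep^{-\up{(w-r)/2}}\alpha_r$, and keeps it bounded. \hfill$\square$

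\medskip
By \eqref{tail}, the probability of finding a particle to the left of $x_0$ is $O(e^{-c/\ep})$. Up to an error of this size, \eqref{corr} is a chain of operators and semigroups applied to $1$ and evaluated at $\bar Y(x_0)$. Lemma~2 then gives the following rule:
\begin{equation}\label{rule}
\text{inserting symbols of weights }w_i\text{ at }\zeta^{\bar Y(x_i)}\text{ gives a correlation of size }O\big(\ep^{\up{\sum_iw_i/2}}\big).
\end{equation}

Write $\bar{\mathbf r}=\mathbf r_0[\zeta^{\bar Y(x)}]$ and $\mathbf q=(q,\p_xq,\dots)$. The symbol $\mathbf r-\bar{\mathbf r}$ has weight $\ge1$, so \eqref{rule} gives $\mathbf q=\bar{\mathbf r}+O(\ep)$. Hence $\mathbf r-\mathbf q$ also has weight $\ge1$. This proves the bound on $\av\Xi$.

It also shows that, at leading order, $n_a(x)=g_a(\bar Y_a(x))$ with $\bar Y'=1+Tq$. Reading this relation backwards at $t=0$ realises any admissible profile.

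Let $J^{(k)}_w$ be the Taylor polynomial of $J^{(k)}$ at $\mathbf q$ that keeps the terms with $r<w-2k$. Since $\mathbf q-\bar{\mathbf r}=O(\ep)$, the function $\ep^k(J^{(k)}-J^{(k)}_w)$ has weight $\ge w$ at $\bar{\mathbf r}$. By \eqref{defJ}, the symbol
\[
\hat\jmath-\sum_{2k<w}\ep^k\,W(J_w^{(k)})
\]
has weight $\ge w$. By (b), it is a finite combination of $\star$ products, and it represents the insertion of $j-\sum_{2k+r<w}\ep^k[J^{(k)}]_r$. Rule \eqref{rule}, applied to it and to the $p$ factors of $\Xi$, proves \eqref{main}. The same argument applied to the commutator proves \eqref{jump}.

Definition \eqref{taylor} gives $\p_x[F]_r=[\p_xF]_r$. By (d), the differentiated expansions therefore follow in the same way.

For Remark~2, append $\omega$ to $Y$ as a coordinate that does not move. Lemmas~1 and~2 then hold for derivatives in $(Y,\omega)$, with base point $\omega=0$. A function of weight $\ge w$ has $\omega$-average $O(\ep^{\up{w/2}})$, by Taylor's formula and the moment assumption. So \eqref{rule} is unchanged. \hfill$\square$

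\sm{5. The second-order current}

\emph{Two identities.} We apply the divergence theorem on $Z(C)$ to $\prod_i\zeta_{a_i}(\ep z_i)$ times a vector field $h$ with $\sum_ih_i=0$. The flux through the facet $(A,B)$ is the integral over $Z(A)\times Z(B)$, weighted by $\sum_{i\in B}h_i$. By the description of the facets in Sec.~1, summing over clusters produces $\star$ products.

First take $h_i=mv_{a_i}-v(C)$, where $v(C)=\sum_iv_{a_i}$. Then $\sum_{i\in B}h_i=|A|\,v(B)-v(A)\,|B|$. Next take $h=z$, which has divergence $m-1$ and $\sum_{i\in B}h_i=\frac12T(A,B)$. These choices give
\begin{align}
\ep\,\big(P(v)L-P(1)V\big)&=[L,V]_\star ,\label{flat}\\
\big(N(1)-1+\ep\p_\ep\big)G&=\frac12\sum_{a,b}T_{ab}\,N_aG\star N_bG .\label{flow}
\end{align}

Define $D_tF=-P(v)F-\ell[V,F]_\star$. By \eqref{flat}, $D_t$ commutes with $D$. Applying $N_a$ to \eqref{flat} gives $D_t\hat\rho_a+D\hat\jmath_a=0$. At leading order, $D_t$ is therefore the Euler time derivative.

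\emph{An exact equation for the current.} Let $X_a$ multiply a monomial by the sum of the arguments $u_i$ of its factors of rapidity $a$. It commutes with the $N_b$, and it satisfies
\begin{align*}
X_aP(f)&=P(f)X_a+f_aN_a,\\
X_a(F\star\tilde F)&=X_aF\star\tilde F+F\star X_a\tilde F+\frac\ep2\sum_bT_{ab}\big(N_bF\star N_a\tilde F-N_aF\star N_b\tilde F\big).
\end{align*}
Applying $X_a$ to \eqref{flat} gives
\begin{equation}\label{collision}
\hat\jmath_a-v_a\hat\rho_a+\sum_bT_{ab}\big(\hat\rho_b\circ\hat\jmath_a-\hat\rho_a\circ\hat\jmath_b\big)=-D\,N(v)X_aG-D_t\,N(1)X_aG .
\end{equation}

\emph{The right-hand side.} By central symmetry, $X_aG$ is even in $\ep$ and starts at order $\ep^2$. That order depends only on $\zeta$ and $\zeta^{(1)}$. We may therefore compute it for $\zeta_a(u)=\zeta_ae^{\gamma_au}$. By \eqref{jets}, $\gamma=\zeta^{(1)}/\zeta$ agrees with \eqref{Phi}.

For this field, $P_a=\gamma_aN_a$ and $X_a=\p/\p\gamma_a$. Put $S_{ab}=T_{ab}(\gamma_b-\gamma_a)$ and $G=G_0+\ep^2G_2+\cdots$. With repeated indices summed, the order $\ep^2$ of \eqref{flow} is
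\begin{equation}\label{G2eq}
(\mathcal E+1)G_2=\frac1{16}\,T_{aa'}S_{bb'}S_{cc'}\,(N_aN_bN_cG_0)\,(N_{a'}N_{b'}N_{c'}G_0),\qquad \mathcal E=\sum_b\big(1-(Tn)_b\big)N_b .
\end{equation}
From $N_bn_a=U_{ab}n_b$ we get $\mathcal En=n$. So $\mathcal E$ counts powers of $n$, and $\mathcal E\Td=\Td n\Td$. Using also $U=1+n\Td$, we find
\[
N_aN_bN_cG_0=\sum_en_eU_{ae}U_{be}U_{ce},\qquad U^{\rm T}TU=(1+\mathcal E)\Td,\qquad (U^{\rm T}SU)_{ef}=\Td_{ef}(\gamma_f-\gamma_e).
\]
The right side of \eqref{G2eq} is thus
\[
\frac1{16}\sum_{e,f}n_en_f(\gamma_e-\gamma_f)^2(\Td_{ef})^2\,(1+\mathcal E)\Td_{ef}=(\mathcal E+1)\,\frac1{48}\sum_{e,f}n_en_f(\Td_{ef})^3(\gamma_e-\gamma_f)^2 .
\]
The operator $\mathcal E+1$ is injective on power series in $n$. Hence
\begin{equation}\label{G2}
G_2=\frac1{48}\sum_{e,f}n_en_f(\Td_{ef})^3(\gamma_e-\gamma_f)^2,\qquad X_aG=\frac{\ep^2}{12}\,\Phi_a+O(\ep^4).
\end{equation}
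We have $N(1)n=\rho$, $N(v)n=\je$ and $N_a\gamma=0$. The right side of \eqref{collision} is therefore
\[
-\frac{\ep^2}{12}\big(\p_x\Phi_a[\je]+\p_t\Phi_a[\rho]\big)+O(\ep^4).
\]

\emph{The bracket.} On functions of $\zeta$ alone, $P_a=\gamma_aN_a$. Thus $\{n_a,n_b\}=n_an_b(U^{\rm T}SU)_{ab}$. Also, $\{n_a,\gamma_b\}=n_a\Td_{ab}P_b\gamma_b$ and $D_0\gamma_b=\sigma_bP_b\gamma_b$. These relations are \eqref{bracket}.

\emph{The left-hand side.} For a function $F$ of $\rho$ alone,
\begin{equation}\label{trap}
W(F)\circ\hat\rho_b=W(F\rho_b)+\frac{\ep^2}{12}\sum_{c,d}F^{,cd}\{\rho_c,\{\rho_d,\rho_b\}\}+O(\ep^4).
\end{equation}
By (a) and polarisation, it suffices to check this for $F=\xi^r$, with $\xi$ linear in $\rho$. Let $\xi_{\rm L}$ and $\xi_{\rm R}$ denote left and right $\star$ multiplication by $W(\xi)$. Then
\[
W(F\rho_b)=\int_0^1\big(s\xi_{\rm L}+(1-s)\xi_{\rm R}\big)^r\hat\rho_b\,\dd s .
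\]
The product $W(F)\circ\hat\rho_b$ is the trapezoidal approximation to this integral. Since $\xi_{\rm L}-\xi_{\rm R}=\ep\{\xi,\cdot\}+O(\ep^3)$, the trapezoidal error is \eqref{trap}.

Now insert \eqref{defJ} into \eqref{collision} and use \eqref{trap}. The Euler current satisfies $\sigma_a\je_a-\rho_a(T\je)_a=v_a\rho_a$ identically, so the image of this relation under $W$ drops out. At order $\ep^2$ there remains
\[
\sigma_a\big((1-nT)J^{(2)}\big)_a+\frac1{12}\Lambda_a=-\frac1{12}\big(\p_x\Phi_a[\je]+\p_t\Phi_a[\rho]\big).
\]
This is \eqref{J2}, and Theorem~2(i) follows. The apparent singularities of $\gamma$ at $n=0$ cancel, because $J^{(2)}$ is analytic there.

\emph{Quadratic order in the densities.} By \eqref{G}, up to cubic terms,
\[
\hat\jmath_a-v_a\hat\rho_a=\sum_b(v_b-v_a)\int_{-T_{ab}/2}^{T_{ab}/2}\zeta_a(\ep z)\,\zeta_b(-\ep z)\,\dd z=\sum_b(v_b-v_a)\,T_{ab}\,\frac{\sinh\Delta}{\Delta}\,\zeta_a\zeta_b .
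\]
On linear expressions, $W$ simply substitutes $\mathbf r$. On bilinear expressions, to this order, we may put $\hat\rho=\zeta$ and $D=P(1)$. By \eqref{star}, $W$ then multiplies them by $\cosh\Delta$. This factor is unchanged if each density is first acted on by a function of $\ep\p_x$, as used in the End Matter. Dividing by $\cosh\Delta$ gives \eqref{tanh} and proves Theorem~2(ii). \hfill$\square$

\end{document}
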